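\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=1in, bottom=1in, left=2.5cm, right=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, citecolor=red, linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{defn}[para]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lem}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[para]{Remark}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Zl}{\mathbb{Z}_{\ell}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
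\newcommand{\rH}{\mathrm{H}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ZL}{\mathrm{ZL}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\title[N\'eron--Severi groups via the Brauer group]
{N\'eron--Severi groups over finite fields\\ via the Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(X\) be a proper scheme over a finite field of characteristic \(p\), and let \(\ell\neq p\) be
prime. For reduced \(X\), Shuddhodan and Srinivas showed that \(\NS(\ol X)\otimes\Zl\) consists of those
classes in \(\rH^2_{\et}(\ol X,\Zl(1))\) which are Zariski-locally trivial and rationally of weight
zero. We give a short proof, which does not need \(X\) to be reduced. It uses the Kummer sequence, two
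Mayer--Vietoris sequences and classical facts about Picard varieties. It needs no alterations,
hypercovers, \(v\)-descent or Bloch--Ogus theory, and it uses the Riemann hypothesis only for abelian
varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

On a smooth complex projective variety there are two tests for an integral class of degree two to come
from a line bundle. One asks that the class lie in the step \(F^1\) of the Hodge filtration. The other
asks that it vanish on the members of a Zariski-open cover. In the presence of singularities neither
test suffices alone. Together they suffice for normal projective varieties, by Biswas--Srinivas
\cite{BiSr00}, and for proper seminormal varieties, by Barbieri-Viale--Rosenschon--Srinivas
\cite{BRS09}.

Shuddhodan and Srinivas \cite{SS26} found the arithmetic counterpart, in which Frobenius weights replace
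the Hodge filtration. Fix \(k=\bbF_q\) of characteristic \(p\) and a prime \(\ell\neq p\). For a proper
\(k\)-scheme \(X\), let \(\ol X\) be its base change to an algebraic closure \(\ol k\). Let
\(\rH^2_{\ZL}(\ol X,\Zl(1))\) be the submodule of \(\rH^2_{\et}(\ol X,\Zl(1))\) formed by the classes
that die on every member of some Zariski-open cover. This article gives a new proof of their theorem
(see Corollary~\ref{cor:integral}).

\begin{mainthm}
For every proper \(k\)-scheme \(X\), the first Chern class is an isomorphism
\begin{equation}\label{eq:main}
  \NS(\ol X)\otimes\Zl\ \xrightarrow{\ \sim\ }\
  \bigl\{\alpha\in\rH^2_{\ZL}(\ol X,\Zl(1)) :
  \alpha\otimes1\in\rH^2_{\et}(\ol X,\Ql(1))^{w=0}\bigr\}.
\end{equation}
\end{mainthm}

The superscript \(w=0\) selects the Frobenius eigenvalues of absolute value \(1\). In \cite{SS26} the
scheme \(X\) is assumed reduced.

\emph{Strategy of the proof.} We show that the obstruction to algebraicity vanishes. By the Kummer
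sequence, the obstruction lies in the Tate module of \(\Br(\ol X)=\rH^2_{\et}(\ol X,\Gm)\). Call an
abelian group with an action of the arithmetic Frobenius \(\phi\) \emph{negligible} if \(P(\phi)\) has
finitely generated image for some nonzero \(P\in\bbZ[t]\) whose roots have absolute value \(q^{1/2}\) or
\(q\). This property passes to subobjects, quotients and extensions, and it excludes weight zero from the
Tate module. The proof then has three steps.
\begin{enumerate}[(a)]
\item The unit group and the Picard group of a normal variety over \(\ol k\) are negligible, because
  they are built from \(\ol k^{\times}\), an abelian variety and finitely generated groups.
\item The same holds for every scheme of finite type, by the conductor square of the normalisation and
  induction on the dimension.
\item The Brauer classes split by a finite open cover form a negligible group, because Mayer--Vietoris
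  builds this group from Picard groups of open subschemes.
\end{enumerate}

\emph{Relation to earlier work.} The proof in \cite{SS26}, the only earlier one known to us, adapts the
simplicial method of \cite{BRS09}. It treats smooth proper varieties by Bloch--Ogus theory and then
descends along a hypercover made of de Jong's alterations. The descent uses seminormalisation, the sdh
topology, the Bhatt--Scholze \(v\)-descent theorem, cohomological descent and Deligne's theory of
weights. None of these enters here. Apart from basic \'etale cohomology we use only the three classical
theorems in (\ref{para:inputs}). The integral statement comes out directly, and the rational form
\cite[Theorem~3.4]{SS26} follows from it (Corollary~\ref{cor:rational}).

The individual tools are old. The use of the Brauer group as the obstruction for divisor classes goes
back to Artin and Tate \cite{Tate66}. The sequence \eqref{eq:kummer} also appears in
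\cite[(3.5)]{SS26}, where it serves to pass from rational to integral coefficients. The link between
locally trivial Brauer classes and divisor class groups is familiar from Grothendieck \cite[\S1]{Gro68}
and DeMeyer--Ford \cite{DF92}. Step (b) uses Milnor's units--Pic sequence \cite[Ch.~IX, \S5]{Bass68}, and
Guralnick--Jaffe--Raskind--Wiegand \cite{GJRW96} prove finiteness theorems for units and Picard groups
by reductions like (a) and (b). What we add is the observation that negligibility survives all three
steps and implies \eqref{eq:main}.

\section{Setup and Preliminaries}
\label{sec:setup}

\begin{para}[Conventions]\label{para:conventions}
A \(k\)-scheme is always separated and of finite type, and \(\ol U=U\times_k\ol k\). We put
\(\rH^i_{\et}(\ol U,\Zl(1))=\varprojlim_n\rH^i_{\et}(\ol U,\mu_{\ell^n})\). This is a finitely generated
\(\Zl\)-module, and inverting \(\ell\) gives \(\rH^i_{\et}(\ol U,\Ql(1))\). We write \(\Br\) for the
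whole group \(\rH^2_{\et}(-,\Gm)\), and \(\Cl\) for the Weil divisor class group. The Tate module of an
abelian group \(M\) is \(T_\ell M=\varprojlim_n M[\ell^n]\). It is torsion-free, it is left exact in
\(M\), and it is zero when \(M\) is finitely generated.
\end{para}

\begin{para}[Galois action]\label{para:galois}
Let \(\phi\in\Gal(\ol k/k)\) be the arithmetic Frobenius \(x\mapsto x^q\). A \emph{\(\phi\)-module} is an
abelian group with an automorphism, also written \(\phi\). For a \(k\)-scheme \(U\), the groups attached
above to \(\ol U\) are \(\phi\)-modules, as are \(\cO^\times(\ol U)\) and \(\Pic(\ol U)\). The geometric
exact sequences below arise naturally from schemes and morphisms over \(k\), so they commute with
\(\phi\).

Let \(V\) be a finite-dimensional \(\Ql\)-vector space with a linear automorphism \(\phi\). Consider the
eigenvalues which are algebraic numbers with all complex conjugates of absolute value \(1\). The sum of
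their generalised eigenspaces is defined over \(\Ql\), and is denoted \(V^{w=0}\). The functor
\(V\mapsto V^{w=0}\) is exact. It does not change when \(\phi\) is replaced by \(\phi^n\) with
\(n\neq0\). In particular the geometric Frobenius \(\phi^{-1}\) defines the same subspace.
\end{para}

\begin{para}[Classical inputs]\label{para:inputs}
We rely on the following theorems.
\begin{enumerate}[(A)]
\item \emph{The Picard scheme} \cite[Exp.~XII and Exp.~XIII, Th\'eor\`eme~5.1]{SGA6}. For a proper
  \(\ol k\)-scheme \(Y\), the group \(\Pic^0(Y)\) is the group of points of a connected commutative
  algebraic group, and so is \(\ell\)-divisible. The quotient \(\NS(Y)=\Pic(Y)/\Pic^0(Y)\) is finitely
  generated.
\item \emph{The Picard variety and the theorem of the base.} Let \(Y\) be a normal integral projective
  \(\ol k\)-scheme with smooth locus \(Y^\circ\), so that \(\Cl(Y)=\Pic(Y^\circ)\). There are an abelian
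  variety \(A\) and a line bundle \(\cP\) on \(Y^\circ\times A\) such that
  \[
    A(\ol k)\longrightarrow\Cl(Y),\qquad a\longmapsto\cP|_{Y^\circ\times\{a\}},
  \]
  is a homomorphism onto the subgroup of classes algebraically equivalent to zero
  \cite[Ch.~IV, \S4]{Lang59}. Its cokernel is finitely generated \cite{Neron52}. Modern accounts of
  these two assertions are \cite[\S3]{BGS11} and \cite[Th\'eor\`eme~3]{Kahn06}.
\item \emph{Weil's theorem} \cite[\S\S19, 21]{Mumford70}. The Frobenius endomorphism of an abelian
  variety \(A\) over \(\bbF_q\), which acts on \(A(\ol k)\) as \(\phi\), is annihilated by a monic
  polynomial in \(\bbZ[t]\) whose complex roots have absolute value \(q^{1/2}\).
\end{enumerate}
\end{para}

\begin{defn}[Negligible module]\label{defn:negligible}
A nonzero polynomial \(P\in\bbZ[t]\) is \emph{admissible} if each of its complex roots has absolute value
\(q^{1/2}\) or \(q\). A \(\phi\)-module \(M\) is \emph{negligible} if \(P(\phi)M\) is a finitely
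generated abelian group for some admissible \(P\).
\end{defn}

Nonzero constants are admissible, so \(M\) is negligible if it is finitely generated or is killed by a
positive integer. The module \(\ol k^{\times}\) is negligible, since \(\phi-q\) kills it. So is
\(A(\ol k)\) for an abelian variety \(A\) over \(k\), by (C).

If \(P(t)\) is admissible for \(q^n\), then \(P(t^n)\) is admissible for \(q\). Hence, in proving that a
module is negligible, we may replace \(k\) by \(\bbF_{q^n}\) and \(\phi\) by \(\phi^n\).

\begin{lem}\label{lem:negligible}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let \(M'\xrightarrow{f}M\xrightarrow{g}M''\) be an exact sequence of \(\phi\)-modules. If \(M'\)
  and \(M''\) are negligible, then so is \(M\). In particular submodules, quotients and finite sums of
  negligible modules are negligible.
\item If \(M\) is negligible, then \(P(\phi)\) annihilates \(T_\ell M\) for some admissible \(P\).
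\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose admissible \(P'\) and \(P''\) for \(M'\) and \(M''\). The group
\(g(P''(\phi)M)\subseteq P''(\phi)M''\) is finitely generated. Lifting generators gives a finitely
generated subgroup \(N\subseteq M\) with \(P''(\phi)M\subseteq N+f(M')\). Then
\[
  (P'P'')(\phi)M\ \subseteq\ P'(\phi)N+f\bigl(P'(\phi)M'\bigr).
\]
The right side is finitely generated and \(P'P''\) is admissible.

(ii) Suppose \(P(\phi)M\) is finitely generated. The endomorphism \(P(\phi)\) of \(T_\ell M\) then factors
through \(T_\ell(P(\phi)M)=0\).
\end{proof}

\section{Main Result}
\label{sec:main-result}

The Main Theorem is a consequence of the following statement, which involves neither \(\ell\) nor
properness.

\begin{thm}\label{thm:brauer}
Let \(X\) be a \(k\)-scheme, covered by open subschemes \(U_1,\dots,U_r\). Then the \(\phi\)-module
\[
  B(U_1,\dots,U_r):=\ker\Bigl(\Br(\ol X)\longrightarrow\bigoplus_{i=1}^r\Br(\ol U_i)\Bigr)
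\]
is negligible.
\end{thm}

Its proof occupies \S\ref{sec:units-pic} and the beginning of \S\ref{sec:proof}. We first explain why it
gives \eqref{eq:main}.

\begin{para}[The Kummer obstruction]\label{para:kummer}
For every \(k\)-scheme \(X\), the Kummer sequence gives exact sequences
\[
  0\to\Pic(\ol X)/\ell^n\to\rH^2_{\et}(\ol X,\mu_{\ell^n})\to\Br(\ol X)[\ell^n]\to0 .
\]
In the limit the maps on the right give \(b\colon\rH^2_{\et}(\ol X,\Zl(1))\to T_\ell\Br(\ol X)\), which
commutes with \(\phi\) and with restriction to open subschemes. If \(X\) is proper, then (A) gives
\[
  \varprojlim_n\Pic(\ol X)/\ell^n=\varprojlim_n\NS(\ol X)/\ell^n=\NS(\ol X)\otimes\Zl .
\]
Inverse limits are left exact, so in that case we have an exact sequence
\begin{equation}\label{eq:kummer}
  0\longrightarrow\NS(\ol X)\otimes\Zl\xrightarrow{\ c_1\ }\rH^2_{\et}(\ol X,\Zl(1))
  \xrightarrow{\ b\ }T_\ell\Br(\ol X).
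\end{equation}
\end{para}

\begin{cor}\label{cor:integral}
For every proper \(k\)-scheme \(X\), the map \(c_1\) gives the isomorphism \eqref{eq:main}.
\end{cor}

\begin{proof}
Injectivity is part of \eqref{eq:kummer}. A line bundle on \(\ol X\) is Zariski-locally trivial. It is
also defined over a finite field, so a power of \(\phi\) fixes its class. Hence the right side of
\eqref{eq:main}, which is a \(\Zl\)-module, contains the image of \(c_1\).

Conversely, let \(\alpha\) belong to the right side of \eqref{eq:main}. Choose a finite open cover of
\(\ol X\) on whose members \(\alpha\) vanishes. A finite extension of \(k\) changes neither side of
\eqref{eq:main}, so we may assume that the cover comes from open subschemes \(U_1,\dots,U_r\) of \(X\).
The element \(b(\alpha)\) restricts to zero in each \(T_\ell\Br(\ol U_i)\), so it lies in
\(T_\ell B(U_1,\dots,U_r)\). By Theorem~\ref{thm:brauer} and Lemma~\ref{lem:negligible}(ii), there is an
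admissible \(P\) with
\[
  P(\phi)\,b(\alpha)=0 .
\]
On the other hand \(b(\alpha)\otimes1\) lies in the image of \(\rH^2_{\et}(\ol X,\Ql(1))^{w=0}\) in
\(T_\ell\Br(\ol X)\otimes_{\Zl}\Ql\). The operator \(P(\phi)\) is invertible on this image, because \(P\)
has no root of absolute value \(1\). Thus \(b(\alpha)\otimes1=0\). Tate modules are torsion-free, so
\(b(\alpha)=0\), and \eqref{eq:kummer} puts \(\alpha\) in the image of \(c_1\).
\end{proof}

\section{Units and Picard groups}
\label{sec:units-pic}

In this section Lemma~\ref{lem:negligible}(i) is used without further reference.

\begin{lem}\label{lem:normal}
If \(U\) is a normal \(k\)-scheme, then \(\cO^\times(\ol U)\) and \(\Pic(\ol U)\) are negligible.
\end{lem}

\begin{proof}
Since \(k\) is perfect, normality is preserved by extension of the base field. After enlarging \(k\) and
passing to a connected component, we may assume that \(\ol U\) is integral. Choose a nonempty affine open
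\(V\subseteq U\), and let \(Y\) be the normalisation of a projective closure of \(V\). Then \(V\) is a
dense open subscheme of \(Y\), and \(\ol Y\) is normal, integral and projective.

The module \(\cO^\times(\ol Y)=\ol k^{\times}\) is negligible. Enlarge \(k\) again so that the abelian
variety \(A\) and the line bundle \(\cP\) attached to \(\ol Y\) by (B) are defined over \(k\). The map
\(A(\ol k)\to\Cl(\ol Y)\) then commutes with \(\phi\). Its source is negligible and its cokernel is
finitely generated, so \(\Cl(\ol Y)\) is negligible.

For \(W=Y\) and for \(W=U\), let \(D_W\) be the free abelian group on the finitely many prime divisors of
\(\ol W\) that do not meet \(\ol V\). As \(\ol W\) is normal, there is an exact sequence
\[
  1\to\cO^\times(\ol W)\to\cO^\times(\ol V)\xrightarrow{\operatorname{div}}D_W
  \to\Cl(\ol W)\to\Cl(\ol V)\to0 .
\]
Taking \(W=Y\) shows that \(\cO^\times(\ol V)\) and \(\Cl(\ol V)\) are negligible. Taking \(W=U\) then
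shows the same for \(\cO^\times(\ol U)\) and \(\Cl(\ol U)\). Finally \(\Pic(\ol U)\) embeds in
\(\Cl(\ol U)\), again by normality.
\end{proof}

\begin{prop}\label{prop:units-pic}
For every \(k\)-scheme \(U\), the modules \(\cO^\times(\ol U)\) and \(\Pic(\ol U)\) are negligible.
\end{prop}

\begin{proof}
We use induction on \(\dim U\), starting from the empty scheme. All sheaves and cohomology groups in this
proof are for the Zariski topology.

\emph{Nilpotents.} Let \(\cN\) be the ideal of \(\ol{U_{\red}}\) in \(\ol U\), and choose \(m\) with
\(\cN^{p^m}=0\). The sequence
\[
  1\to1+\cN\to\cO^\times_{\ol U}\to\cO^\times_{\ol{U_{\red}}}\to1
\]
is exact. The sheaf \(1+\cN\) is killed by \(p^m\), so its cohomology groups are negligible. By the long
exact sequence we may assume that \(U\) is reduced.

\emph{The conductor square.} Let \(\nu\colon U'\to U\) be the normalisation, a finite morphism. The
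conductor \(\cI=\operatorname{Ann}(\nu_*\cO_{U'}/\cO_U)\) is an ideal of both \(\cO_U\) and
\(\nu_*\cO_{U'}\). It defines closed subschemes \(Z\subseteq U\) and \(Z'\subseteq U'\). Both have
dimension less than \(\dim U\), since \(\nu\) is an isomorphism over a dense open subset. On \(\ol U\)
consider the sequence
\begin{equation}\label{eq:conductor}
  1\to\cO^\times_{\ol U}\to\nu_*\cO^\times_{\ol{U'}}\times\cO^\times_{\ol Z}
  \to\nu_*\cO^\times_{\ol{Z'}}\to1,
\end{equation}
in which a pair of units is sent to the ratio of their restrictions to \(\ol{Z'}\). Its stalks have the
form
\[
  1\to R^\times\to S^\times\times(R/I)^\times\to(S/I)^\times\to1,
\]
where \(R\) is local, \(S\supseteq R\) is finite over \(R\), and \(I\) is an ideal of both rings. Suppose
that \(s\in S^\times\) reduces to an element of \((R/I)^\times\). Then \(s\) and \(s^{-1}\) lie in
\(R+I=R\), which gives exactness in the middle. The ring \(S\) is semilocal. By the Chinese remainder
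theorem, a unit of \(S/I\) has a lift congruent to \(1\) modulo each maximal ideal not containing \(I\),
and such a lift is a unit. Hence \eqref{eq:conductor} is exact.

The Leray map \(\rH^1(\ol U,\nu_*\cO^\times_{\ol{U'}})\to\Pic(\ol{U'})\) is injective. The cohomology
sequence of \eqref{eq:conductor} therefore gives exact sequences
\[
  1\to\cO^\times(\ol U)\to\cO^\times(\ol{U'})\times\cO^\times(\ol Z),
  \qquad
  \cO^\times(\ol{Z'})\to\Pic(\ol U)\to\Pic(\ol{U'})\oplus\Pic(\ol Z).
\]
The terms attached to \(U'\) are negligible by Lemma~\ref{lem:normal}. Those attached to \(Z\) and \(Z'\)
are negligible by induction. Hence so are \(\cO^\times(\ol U)\) and \(\Pic(\ol U)\).
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:brauer}]
We use induction on \(r\). For \(r=1\) the group is zero. For \(r>1\), put
\(W=U_1\cup\dots\cup U_{r-1}\). Since \(\rH^1_{\et}(-,\Gm)=\Pic\), the Mayer--Vietoris sequence of the
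open cover \(\ol X=\ol W\cup\ol U_r\) contains the exact piece
\[
  \Pic(\ol W\cap\ol U_r)\longrightarrow\Br(\ol X)\longrightarrow\Br(\ol W)\oplus\Br(\ol U_r).
\]
It restricts to an exact sequence
\[
  \Pic(\ol W\cap\ol U_r)\longrightarrow B(U_1,\dots,U_r)\longrightarrow B(U_1,\dots,U_{r-1}),
\]
whose last term is formed on \(W\). The first term is negligible by Proposition~\ref{prop:units-pic}, and
the last is negligible by induction. Lemma~\ref{lem:negligible}(i) gives the result.
\end{proof}

With Corollary~\ref{cor:integral}, this completes the proof of the Main Theorem.

\medskip\noindent\textbf{The rational form.}\par\smallskip

For completeness we recover the sheaf-theoretic formulation \cite[Theorem~3.4]{SS26}. The comparison of
the two formulations follows \cite[Lemma~2.9 and Proposition~3.2]{SS26}, and we include the argument.

Let \(X\) be a proper \(k\)-scheme, and let \(\lambda\) be the projection from the pro-\'etale site of
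\(\ol X\) \cite{BhSc15} to its Zariski site. Then \(\cH^j:=R^j\lambda_*\Ql(1)\) is the Zariski
sheafification of \(\rH^j_{\et}(-,\Ql(1))\). The Kummer boundary \(\cO^\times_{\ol X}\to\cH^1\) induces a
map \(\widetilde c_1\colon\Pic(\ol X)\to\rH^1_{\Zar}(\ol X,\cH^1)\).

\begin{cor}\label{cor:rational}
The space \(\rH^1_{\Zar}(\ol X,\cH^1)\) is finite-dimensional, and \(\widetilde c_1\) induces a
Galois-equivariant isomorphism
\(\NS(\ol X)\otimes\Ql\xrightarrow{\sim}\rH^1_{\Zar}(\ol X,\cH^1)^{w=0}\).
\end{cor}

\begin{proof}
Let \(L\) be the kernel of \(\rH^2_{\et}(\ol X,\Ql(1))\to\rH^0_{\Zar}(\ol X,\cH^2)\). Clearing
denominators and torsion on a finite cover shows that \(L=\rH^2_{\ZL}(\ol X,\Zl(1))\otimes_{\Zl}\Ql\).
Corollary~\ref{cor:integral} thus gives \(c_1\colon\NS(\ol X)\otimes\Ql\xrightarrow{\sim}L^{w=0}\). As
\(\cH^0\) is the constant sheaf \(\Ql(1)\), the Leray spectral sequence of \(\lambda\) gives an exact
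sequence
\[
  \rH^2_{\Zar}(\ol X,\Ql(1))\to L\xrightarrow{\ \theta\ }\rH^1_{\Zar}(\ol X,\cH^1)
  \to\rH^3_{\Zar}(\ol X,\Ql(1)).
\]

We claim that for every closed \(T\subseteq\ol X\) the spaces \(\rH^i_{\Zar}(T,\Ql(1))\) are
finite-dimensional, and that \(\phi^n\) acts on them with sole eigenvalue \(q^n\) when \(n\) is
sufficiently divisible. If \(T\) is irreducible or empty, the constant sheaf is flasque and the claim is
clear. Otherwise \(T\) is a union of two smaller closed subsets, and the claim follows from
Mayer--Vietoris for this closed cover by noetherian induction. Taking \(T=\ol X\), we see that the target
of \(\theta\) is finite-dimensional and that \(\theta\) is bijective on weight-zero parts.

The limit of the Kummer sequences defines a morphism \(\cO^\times_{\ol X}[-1]\to R\lambda_*\Ql(1)\) in the
derived category. It induces \(c_1\) on hypercohomology in degree \(2\), and the Kummer boundary on
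cohomology sheaves in degree \(1\). Functoriality of the spectral sequence gives
\(\widetilde c_1=\theta\circ c_1\), up to a sign depending on conventions. All these maps are
Galois-equivariant, and the corollary follows.
\end{proof}

\begin{rem}
The argument also describes what the weight condition removes. The module
\(\rH^2_{\ZL}(\ol X,\Zl(1))\) is finitely generated over \(\Zl\), so a single finite cover kills all of its
elements. After enlarging \(k\), the map \(b\) therefore embeds the quotient of this module by
\(\NS(\ol X)\otimes\Zl\) into the Tate module of a negligible group. The quotient is thus torsion-free,
and its only possible weights are \(-1\) and \(-2\). These come respectively from the abelian varieties
and the constants in Lemma~\ref{lem:normal}. For a normal surface on which weight \(-1\) occurs, see
\cite[Example~8.11]{SS26}.
\end{rem}

\end{document}
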